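\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\h{\mathcal{H}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An asymptotic Heilmann--Lieb theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the matching polynomial of a graph lie on a line segment. For $k$-graphs the natural substitute for the segment is a star with $k$ arms, but individual zeros can lie far from it. We prove that almost all zeros lie close to this star whenever the $k$-graph is almost regular and has small codegrees. After scaling, their distribution converges to the law of a random $k$th root of a Fuss--Catalan variable, and the two hypotheses are also necessary for this convergence. As an application, we obtain an analytic proof of the Frankl--R\"odl--Pippenger theorem on almost perfect matchings, and we show that the matching numbers are log-concave on the exponential scale. The main tool is a Bregman-type inequality that allows complex weights.
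\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ on $n$ vertices, let $p(G,r)$ count the sets of $r$ pairwise disjoint edges, and let $\mu(G,x)=\sum_{r}(-1)^rp(G,r)x^{n-2r}$ be the matching polynomial of $G$.

\begin{theorem}[Heilmann--Lieb \cite{HL}]\label{thm:HL}
If $G$ has maximum degree $\Delta\ge2$, then every zero of $\mu(G,x)$ is real and has absolute value less than $2\sqrt{\Delta-1}$.
\end{theorem}

This theorem has two halves, a bound on the modulus and real-rootedness. The second half rules out a phase transition for the monomer-dimer model and makes the numbers $p(G,r)$ log-concave. It also allows the distribution of the zeros to be recovered from its moments \cite{ACFK,Godsil}. For example, the zeros for regular graphs of large degree follow the semicircle law \cite{Frenkel}.

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices, and it is \emph{linear} if distinct edges share at most one vertex. Throughout, $k\ge2$ is fixed. The matching polynomial of a $k$-graph $\h$ on $n$ vertices is \cite{SKLS}
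$$\mu(\h,x)=\sum_{r\ge0}(-1)^rp(\h,r)x^{n-kr},$$
where $p(\h,r)$ is the number of matchings with $r$ edges. Wan, Wang and Fan \cite{WWF} extended the first half of Theorem~\ref{thm:HL}. For connected $\h$ with maximum degree $\Delta\ge2$, they showed that the zeros are invariant under rotation by $2\pi/k$ and have modulus less than $a(\Delta-1)^{1/k}$, where
$$a=\frac{k}{k-1}(k-1)^{1/k}.$$
Subsequent work has concentrated on the largest zero \cite{WW1,WW2}.

In view of the rotational symmetry, the analogue of the full theorem would say that the zeros of $\mu(\h,\Delta^{1/k}x)$ lie on the star
$$\Sigma=\{x\in\C: x^k\in[0,a^k]\}.$$
This is false for $k\ge3$, even for regular linear $k$-graphs (Theorem~\ref{thm:exceptional}). Real-rootedness can be restored by changing the polynomial \cite{Amini}. For $\mu(\h,x)$ itself, we know of no earlier result that locates the bulk of the zeros outside explicit families. The method of moments does not do so, because the integrals $\int\zeta^jd\nu(\zeta)$ do not determine a measure $\nu$ in the plane. They cannot even distinguish a point mass from the uniform measure on a circle around it.

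The purpose of this paper is to show that the second half of Theorem~\ref{thm:HL} does hold for almost all zeros. Let $\h$ have $n$ vertices and maximum degree $\Delta\ge1$, and let $d_\h(u,v)$ be the number of edges containing both $u$ and $v$. We measure the irregularity and the codegrees of $\h$ by
$$\eta(\h)=1-\frac{k|E(\h)|}{n\Delta},\qquad
\kappa(\h)=\frac1{n\Delta^2}\sum_{u\ne v}d_\h(u,v)^2,$$
where the sum is over ordered pairs. If all codegrees are at most $\gamma\Delta$, then $\kappa(\h)\le(k-1)\gamma$. Let $\zeta_1,\dots,\zeta_n$ be the zeros of $\mu(\h,\Delta^{1/k}x)$, with multiplicities, and let $\nu_\h$ be the uniform probability measure on them. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C_k$ such that every $k$-graph $\h$ with at least one edge satisfies
$$\frac1n\sum_{j=1}^n\dist(\zeta_j,\Sigma)^k
\le\frac1n\sum_{j=1}^n\dist\big(\zeta_j^k,[0,a^k]\big)
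\le C_k\Big(\eta(\h)+\kappa(\h)^{\frac1{2k-2}}\Big).$$
\end{theorem}

For a $d$-regular linear $k$-graph the right-hand side is $O_k(d^{-1/(2k-2)})$, however large $n$ is. This covers, for instance, the polynomials counting the partial transversals of an arbitrary Latin square or the partial parallel classes of an arbitrary Steiner triple system.

We also determine how the zeros are spread over the star. The \emph{Fuss--Catalan law} is the probability measure on $[0,a^k]$ with moments
$$F_j=\frac1{(k-1)j+1}\binom{kj}{j},\qquad j\ge0.$$
It has a density; see \cite{Neuschel,PZ}. Let $\pi_k$ be the distribution of a uniformly chosen $k$th root of a random variable with this law. Then $\pi_2$ is the semicircle law, and $\pi_k$ is its $k$-fold symmetric analogue from free probability \cite{Arizmendi}.

\begin{theorem}\label{thm:law}
For a sequence $(\h_i)$ of $k$-graphs, each with at least one edge, the following are equivalent.
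\begin{enumerate}
\item $\nu_{\h_i}$ converges weakly to $\pi_k$.
\item $\int\zeta^k\,d\nu_{\h_i}\to1$ and $\int\zeta^{2k}\,d\nu_{\h_i}\to k$.
\item $\eta(\h_i)\to0$ and $\kappa(\h_i)\to0$.
\end{enumerate}
\end{theorem}

Thus two moments force the whole distribution. The multiplicity of $0$ as a zero of $\mu(\h,x)$ is the number of vertices missed by a maximum matching, and $\pi_k$ has no atom. Hence Theorem~\ref{thm:law} contains the theorem of R\"odl, Frankl and Pippenger \cite{FR,PS,Rodl} that almost regular $k$-graphs with small codegrees have almost perfect matchings. Our proof uses neither the nibble nor a random greedy process, and it never constructs a matching. It also counts the matchings of each size.

\begin{corollary}\label{cor:count}
Suppose that $\eta(\h_i)\to0$ and $\kappa(\h_i)\to0$, where $\h_i$ has $n_i$ vertices and maximum degree $\Delta_i$. If $kr_i/n_i\to\alpha\in(0,1)$, then
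$$p(\h_i,r_i)=\Delta_i^{r_i}\,e^{(h(\alpha)+o(1))n_i},\qquad
h(\alpha)=-\frac\alpha k\log\alpha-(1-\alpha)\log(1-\alpha)-\frac{k-1}k\alpha.$$
\end{corollary}

Since $h$ is strictly concave, the log-concavity asked about in \cite{WWF} holds for these $k$-graphs on the exponential scale. Related counts have been obtained by probabilistic methods, in some ranges with far better error terms; see \cite{AK,Gupta,Lee2} and the references there. Those methods also give much better bounds on the number of uncovered vertices \cite{AKS}.

Our last result shows that ``almost all zeros'' cannot be replaced by ``all zeros''.

\begin{theorem}\label{thm:exceptional}
Let $k\ge3$ and $d>1$ with $d\equiv1\pmod k$. There are $d$-regular linear $k$-graphs whose matching polynomials have zeros $\zeta$ with $\zeta^k$ arbitrarily close to the negative number
$-(d-1)(k-2)^k/(k-1)^{k-1}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on an upper bound for $|\mu(\h,\Delta^{1/k}x)|$ on $\Sigma$. A sharp upper bound on $\Sigma$ forces the zeros towards $\Sigma$, by Jensen's formula. The difficulty is that the terms of the polynomial cancel almost completely there. Cauchy's estimate captures this cancellation but is too large by a factor $e^n$. The same factor is gained in Bregman's bound for permanents \cite{Bregman}, whose proofs need nonnegative weights. In Theorem~\ref{thm:bregman} we gain it for complex weights, at the price of a random perturbation of the variables.

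The paper is arranged as follows. Section~\ref{sec:prelim} introduces weights and the logarithmic potential of the limit law. Section~\ref{sec:bregman} proves the Bregman-type inequality. Section~\ref{sec:zeros} applies it and proves the results stated above, and Section~\ref{sec:remarks} contains some remarks and questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

It costs nothing to work with weights. A \emph{weighted $k$-graph} is a $k$-graph $\h$ on $[n]=\{1,\dots,n\}$, with at least one edge, together with numbers $z_e>0$ such that
$$d(v):=\sum_{e\ni v}z_e\le1\quad\text{for all }v\in[n].$$
Put $d(u,v)=\sum_{e\supseteq\{u,v\}}z_e$ and
$$\eta=1-\frac1n\sum_vd(v),\qquad\kappa=\frac1n\sum_{u\ne v}d(u,v)^2.$$
Let $p_r$ be the sum of $\prod_{e\in M}z_e$ over all matchings $M$ with $r$ edges, and let
$$\mu(x)=\sum_{r\ge0}(-1)^rp_rx^{n-kr}=\prod_{j=1}^n(x-\zeta_j).$$
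The choice $z_e=1/\Delta$ gives $\mu(x)=\Delta^{-n/k}\mu(\h,\Delta^{1/k}x)$ and $p_r=\Delta^{-r}p(\h,r)$, and it recovers $\eta(\h)$, $\kappa(\h)$ and the $\zeta_j$ of the introduction. We prove Theorems~\ref{thm:main} and~\ref{thm:law} and Corollary~\ref{cor:count} for weighted $k$-graphs.

The letter $\xi$ always denotes a $k$th root of unity. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. For $t\in\C^n$ we write $t^e=\prod_{v\in e}t_v$ and $P(t)=\sum_ez_et^e$.

\begin{lemma}\label{lem:basic}
Every weighted $k$-graph has the following properties.
\begin{enumerate}
\item $\mu(x)=\partial_1\cdots\partial_n\exp\big(x\sum_vt_v-P(t)\big)\big|_{t=0}$, where $\partial_v=\partial/\partial t_v$.
\item $\mu(\xi x)=\xi^n\mu(x)$, and $|\zeta_j|<a$ for all $j$.
\item $\frac1n\sum_j\zeta_j^k=1-\eta$ and $\frac1n\sum_j\zeta_j^{2k}\le k-\kappa$.
\item $(k-1)^2(1-\eta)^2/n\le\kappa\le k-1$.
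\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivative is the coefficient of $t_1\cdots t_n$. Modulo $t_1^2,\dots,t_n^2$, the exponential equals $\prod_v(1+xt_v)\prod_e(1-z_et^e)$.

(2) The symmetry is immediate, and the bound is proved as in \cite{WWF}. For $W\subseteq[n]$ let $\mu_W$ be the polynomial of the subgraph induced by $W$, so that $\mu_\emptyset=1$ and
$$\mu_W=x\mu_{W\setminus\{v\}}-\sum_{e:\,v\in e\subseteq W}z_e\mu_{W\setminus e}\qquad(v\in W).$$
Let $b=(k-1)^{-1/k}$ and $|x|\ge a=b^{-1}+b^{k-1}$. We claim that $|\mu_{W\setminus\{v\}}|\le b|\mu_W|$ for all $v\in W$. By induction on $|W|$, each term of the sum satisfies $|\mu_{W\setminus e}|\le b^{k-1}|\mu_{W\setminus\{v\}}|$. Therefore $|\mu_W|\ge(a-b^{k-1})|\mu_{W\setminus\{v\}}|$, which is the claim. It follows that $\mu(x)\ne0$.

(3) Expanding $\log(\mu(x)/x^n)$ at infinity gives $\sum_j\zeta_j^k=kp_1=n(1-\eta)$ and
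$$\sum_j\zeta_j^{2k}=k(p_1^2-2p_2)=k\sum_{e\cap f\ne\emptyset}z_ez_f,$$
where $(e,f)$ runs over ordered pairs, including those with $e=f$. Hence
$$n\kappa=\sum_{e\cap f\ne\emptyset}z_ez_f|e\cap f|(|e\cap f|-1)
\le k\sum_{e\cap f\ne\emptyset}z_ez_f(|e\cap f|-1)
=k\sum_vd(v)^2-\sum_j\zeta_j^{2k},$$
and $\sum_vd(v)^2\le n$.

(4) We have $\sum_{u\ne v}d(u,v)=(k-1)(1-\eta)n$. Now use the Cauchy--Schwarz inequality for the lower bound and $d(u,v)\le1$ for the upper bound.
\end{proof}

We need the following form of the Grace--Walsh--Szeg\H{o} theorem; see \cite[Section~3.4]{RS}.

\begin{theorem}\label{thm:GWS}
Let $f$ be a symmetric multi-affine polynomial in $k$ variables and let $D\subset\C$ be a closed disc. For all $s_1,\dots,s_k\in D$ there is $t\in D$ with $f(s_1,\dots,s_k)=f(t,\dots,t)$.
\end{theorem}

\subsection{The potential of the limit law}

The functions $U$ and $G$ below will turn out to be the logarithmic potential and the Cauchy transform of $\pi_k$. The trigonometric parametrization in the proof is the standard one for the Fuss--Catalan law; see \cite{Neuschel}.

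\begin{lemma}\label{lem:U}
There are a continuous function $U:\C\to\mathbb{R}$ and a holomorphic function $G$ on $\C\setminus\Sigma$ with the following properties.
\begin{enumerate}
\item $U(\xi x)=U(x)$, $U$ is harmonic on $\C\setminus\Sigma$, and $U(x)-\log|x|\to0$ as $x\to\infty$.
\item $2\,\partial U/\partial x=G$ on $\C\setminus\Sigma$, and $G(x)=\sum_{j\ge0}F_jx^{-kj-1}$ for $|x|>a$.
\item For each $x\in[0,a]$ there is $\rho\in(0,1]$ with
$$U(x)=\max_{|t|\le\rho}\re\big(xt-t^k/k\big)-1-\log\rho.$$
\item If $0<\alpha<1$ and $x=(1-\alpha)\alpha^{-1/k}e^{i\pi/k}$, then $U(x)=-\frac1k\log\alpha-\frac{k-1}k\alpha$ and $xG(x)=1-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u\cot u$ decreases on $(0,\pi)$, logarithmic differentiation shows that
\begin{equation}\label{eq:sines}
\frac{\sin m\theta}{\sin\ell\theta}\ \text{ is strictly decreasing on }(0,\pi/m]\text{ whenever }0<\ell<m.
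\end{equation}
For $0\le\theta\le\pi/k$ define, by continuity at $\theta=0$,
$$\rho(\theta)=\Big(\frac{\sin\theta}{\sin(k-1)\theta}\Big)^{1/k},\qquad
x(\theta)=\frac{\sin k\theta}{\rho(\theta)\sin(k-1)\theta}.$$
By \eqref{eq:sines}, $\rho(\theta)$ is nondecreasing with $\rho(\pi/k)=1$, and $x(\theta)$ decreases strictly from $a$ to $0$. Let
$$J(s)=\frac1s+s^{k-1},\qquad
\Omega=\big\{\xi te^{i\theta}:\ \xi^k=1,\ |\theta|\le\pi/k,\ 0\le t<\rho(|\theta|)\big\}.$$
Direct calculation gives $J(\rho(\theta)e^{\pm i\theta})=x(\theta)$ and $J(\xi s)=\xi^{-1}J(s)$. Thus $J$ maps the piecewise smooth Jordan curve $\partial\Omega$ onto $\Sigma$.

The set $\C\setminus\Sigma$ is connected and unbounded, so $J(\partial\Omega)$ has winding number zero around each of its points. As $J$ has one simple pole in $\Omega$, the argument principle shows that every $x\notin\Sigma$ has exactly one preimage $G(x)\in\Omega$, counted with multiplicity. Hence $G$ is holomorphic.

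No point of $\Sigma$ has a preimage in $\Omega$. Otherwise $J(s_0)=J(s_1)$ for some $s_0\in\Omega$ and $s_1\in\partial\Omega$. By the open mapping theorem, the images of a small disc around $s_0$ and of the part of $\Omega$ near $s_1$ would then share a nonempty open set. This set would contain a point outside $\Sigma$ with two preimages in $\Omega$.

For $x\in\C$ choose $s\in\overline\Omega$ with $J(s)=x$. Then $xs=1+s^k$, and we set
\begin{equation}\label{eq:U}
U(x)=\frac{k-1}k\re s^k-\log|s|=\re\big(xs-s^k/k\big)-1-\log|s|.
\end{equation}
If $x\in\Sigma$, then $s=\xi\rho(\theta)e^{\pm i\theta}$ with $x(\theta)=|x|$, so the value does not depend on the choice of $s$. The compactness of $\overline\Omega$ implies that $U$ is continuous.

Off $\Sigma$, the function $U$ is locally the real part of $\frac{k-1}kG^k-\log G$, whose derivative is $G\,J'(G)G'=G$. Moreover $G(x)\to0$ as $x\to\infty$, and $xG=1+G^k$. This gives (1), and (2) follows by Lagrange inversion. Part (4) holds because $G(x)=\alpha^{1/k}e^{-i\pi/k}$ at the given point.

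For (3), let $x=x(\theta)$ and $\rho=\rho(\theta)$. The maximum is attained on the circle $|t|=\rho$. By \eqref{eq:U} it suffices to show that the even function
$$g(\phi)=x\rho\cos\phi-\frac{\rho^k}k\cos k\phi$$
attains its maximum over $[0,\pi]$ at $\phi=\theta$. We have
$$g'(\phi)=\rho^k\sin\phi\,\Big(\frac{\sin k\phi}{\sin\phi}-\frac{\sin k\theta}{\sin\theta}\Big),$$
so \eqref{eq:sines} shows that $\theta$ maximizes $g$ on $[0,\pi/k]$. For $\phi\in[\pi/k,\pi]$, each of the two terms of $g(\phi)$ is at most its value at $\pi/k$.
\end{proof}

\section{A Bregman-type inequality with complex weights}\label{sec:bregman}

From now on $R=41$, and $\omega_1,\omega_2,\dots$ are independent random variables, uniform on the unit circle. We remove one variable at a time, as in Gurvits's proof of the van der Waerden bound \cite{Gurvits}. Smoothing a maximum by a random perturbation is an idea borrowed from online learning \cite{KV}.

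\begin{lemma}\label{lem:one}
Let $f$ be an entire function and let $\psi:\C\to\mathbb{R}$ be convex, with $\log|f|\le\psi$. Then for every $\rho>0$,
$$\log|f'(0)|\le\max_{|s|\le\rho}\E\,\psi(s+R\rho\,\omega_1)-1-\log\rho.$$
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. By convexity there is $\beta\in\C$ such that
$$\chi(t):=\psi(t)-\psi(0)-\re(\beta t)\ge0\quad\text{for all }t\in\C.$$
Choose $s$ with $|s|=1$ and $\beta s=|\beta|$. Let $K$ be the maximum of the convex function $\chi$ on the disc $|t|\le6$, attained at $t_0$.

We first show that the perturbation gains at least $K$. There is $\gamma\in\C$ with $\chi(t)\ge K+\re(\gamma(t-t_0))$ for all $t$. Taking $t=0$ gives $K\le6|\gamma|$. Since $\chi\ge0$, $K\ge0$ and $|s-t_0|\le7$, we also have
$$\chi(s+R\omega_1)\ge R\max\{\re(\gamma\omega_1),0\}-7|\gamma|.$$
The right-hand side has expectation $(R/\pi-7)|\gamma|\ge6|\gamma|\ge K$. Therefore
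\begin{equation}\label{eq:gain}
\E\,\psi(s+R\omega_1)\ge\psi(0)+|\beta|+K.
\end{equation}

The function $B(t)=f(t)e^{-\psi(0)-\beta t-K}$ satisfies $|B|\le1$ on $|t|\le6$. With $b=|B(0)|$, the Schwarz--Pick lemma gives $|B'(0)|\le(1-b^2)/6\le(1-b)/3$. Hence
$$e^{-\psi(0)-K}|f'(0)|=|\beta B(0)+B'(0)|\le b|\beta|+\frac{1-b}3\le\max\Big\{|\beta|,\frac13\Big\}\le e^{|\beta|-1}.$$
Comparing this with \eqref{eq:gain} proves the lemma.
\end{proof}

The next theorem is the main result of this section. Without the perturbation and without the term $-n$, it would be Cauchy's estimate on a polydisc.

\begin{theorem}\label{thm:bregman}
Let $\Phi$ be a multi-affine polynomial in $n$ variables with complex coefficients, let $\rho>0$, and let $\omega=(\omega_1,\dots,\omega_n)$. Then
$$\log\big|\partial_1\cdots\partial_ne^{\Phi}(0)\big|
\le\E\max_{|s_1|,\dots,|s_n|\le\rho}\re\Phi(s+R\rho\,\omega)-n-n\log\rho.$$
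\end{theorem}

\begin{proof}
For $0\le j\le n$ define functions of $t_{j+1},\dots,t_n$ by
\begin{align*}
f_j&=\big(\partial_1\cdots\partial_je^\Phi\big)(0,\dots,0,t_{j+1},\dots,t_n),\\
\psi_j&=\E\max_{|s_1|,\dots,|s_j|\le\rho}\re\Phi(s_1+R\rho\,\omega_1,\dots,s_j+R\rho\,\omega_j,t_{j+1},\dots,t_n)-j(1+\log\rho).
\end{align*}
We prove by induction that $\log|f_j|\le\psi_j$. Equality holds for $j=0$.

Assume the inequality for some $j<n$ and fix $t_{j+2},\dots,t_n$. As a function of $t_{j+1}$, $f_j$ is entire. Also $\psi_j$ is convex in $t_{j+1}$, being an average of maxima of real affine functions. Lemma~\ref{lem:one} yields
$$\log|f_{j+1}|\le\max_{|s_{j+1}|\le\rho}\E\,\psi_j(s_{j+1}+R\rho\,\omega_{j+1},t_{j+2},\dots,t_n)-1-\log\rho.$$
Moving the maximum inside the expectation can only increase the right-hand side, and it produces $\psi_{j+1}$. The case $j=n$ is the theorem.
\end{proof}

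Although the perturbation is much larger than the polydisc, it costs little when the codegrees are small. The quantity estimated below plays the role that the Gaussian width of the gradient plays in nonlinear large deviations \cite{Eldan}. We bound it by vertex sampling, in the spirit of \cite{AFKK}.

\begin{lemma}\label{lem:noise}
Every weighted $k$-graph satisfies
$$\E\max_{|s_1|,\dots,|s_n|\le1}\re\big(P(s)-P(s+R\omega)\big)\le2\cdot86^k\,\kappa^{\frac1{2k-2}}\,n.$$
\end{lemma}

\begin{proof}
Telescoping each monomial gives
$$P(s+R\omega)-P(s)=R\sum_v\omega_v\sum_{e\ni v}z_eb_{e,v},\qquad
b_{e,v}=\prod_{u\in e,\,u<v}s_u\prod_{u\in e,\,u>v}(s_u+R\omega_u).$$
Let $q=\frac12(\kappa/k)^{1/(k-1)}$, so that $0<q\le\frac12$ by Lemma~\ref{lem:basic}(4). Form $A\subseteq[n]$ by including each vertex with probability $q$, independently of the other vertices and of $\omega$. Let $E_A(v)$ be the set of edges $e\ni v$ with $e\setminus\{v\}\subseteq A$, and put
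$$X_A(s)=-\sum_{v\notin A}\omega_v\sum_{e\in E_A(v)}z_eb_{e,v},\qquad D_v=\sum_{e\in E_A(v)}z_e.$$
The average of $X_A(s)$ over $A$ equals $(1-q)q^{k-1}R^{-1}\big(P(s)-P(s+R\omega)\big)$. So the left-hand side of the lemma is at most
\begin{equation}\label{eq:sample}
\frac{R}{(1-q)q^{k-1}}\,\E\max_s\re X_A(s).
\end{equation}

Condition on $A$ and on $(\omega_u)_{u\in A}$. The polynomial $X_A(s)$ is multi-affine and involves only the $s_u$ with $u\in A$. The unit disc lies in the square with corners $\pm1\pm i$. Hence $\max_s\re X_A(s)$ is at most the maximum over the $4^{|A|}$ choices with every $s_u$ at a corner.

For each such choice, $X_A(s)=\sum_{v\notin A}c_v\omega_v$ with constants satisfying $|c_v|\le43^{k-1}D_v$. By Hoeffding's lemma, $\re X_A(s)$ is sub-Gaussian with variance proxy $\sigma^2=43^{2k-2}\sum_vD_v^2$. The expected maximum of $N$ such variables is at most $\sigma\sqrt{2\log N}$. Removing the conditioning and applying the Cauchy--Schwarz inequality, we get
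\begin{equation}\label{eq:subgauss}
\E\max_s\re X_A(s)\le43^{k-1}\Big(2\log4\cdot qn\cdot\sum_v\E D_v^2\Big)^{1/2}.
\end{equation}

Two edges that meet only in $v$ both belong to $E_A(v)$ with probability $q^{2k-2}$. For any other ordered pair of edges through $v$, this probability is at most $q^{k-1}$, and these pairs have total weight at most $\sum_{u:\,u\ne v}d(u,v)^2$. Thus
$$\sum_v\E D_v^2\le nq^{2k-2}+n\kappa q^{k-1}=nq^{2k-2}(1+k2^{k-1}).$$
Substitute this into \eqref{eq:subgauss} and \eqref{eq:sample}. Since $2q\le\kappa^{1/(k-1)}$ and $(1+k2^{k-1})\log4\le4^k$, the result is at most $82\cdot43^{k-1}2^k\kappa^{1/(2k-2)}n$, as required.
\end{proof}

\section{The distribution of the zeros}\label{sec:zeros}

\subsection{Concentration near the star}

For a weighted $k$-graph put
$$\varepsilon=\eta+2\cdot86^k\,\kappa^{\frac1{2k-2}}.$$

\begin{theorem}\label{thm:upper}
For every weighted $k$-graph and every $x\in\C$,
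$$\frac1n\log|\mu(x)|\le U(x)+\varepsilon.$$
\end{theorem}

\begin{proof}
First let $x\in[0,a]$. Take $\rho\le1$ from Lemma~\ref{lem:U}(3), and let
$$m=\max_{|t|\le\rho}\re(xt-t^k/k),\qquad\Phi(t)=x\sum_vt_v-P(t).$$
We can write
$$\Phi(s)=\sum_ez_e\Big(x\sum_{v\in e}s_v-s^e\Big)+x\sum_v(1-d(v))s_v.$$
Suppose that $|s_v|\le\rho$ for all $v$. By Theorem~\ref{thm:GWS}, each bracket in the first sum equals $kxt-t^k$ for some $t$ with $|t|\le\rho$, so its real part is at most $km$. Since $\sum_ez_e=(1-\eta)n/k$ and $x\rho\le m+\rho^k/k$, we obtain
$$\re\Phi(s)\le(1-\eta)nm+\eta nx\rho\le n(m+\eta).$$
Next,
$$\Phi(s+R\rho\,\omega)=\Phi(s)+xR\rho\sum_v\omega_v+\big(P(s)-P(s+R\rho\,\omega)\big).$$
The middle term has mean zero and does not involve $s$. Lemma~\ref{lem:noise} bounds the last term, because $P$ is homogeneous of degree $k$ and $\rho\le1$. Therefore
$$\E\max_{|s_1|,\dots,|s_n|\le\rho}\re\Phi(s+R\rho\,\omega)\le n(m+\varepsilon).$$
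Lemma~\ref{lem:basic}(1) and Theorem~\ref{thm:bregman} now give
$$\frac1n\log|\mu(x)|\le m+\varepsilon-1-\log\rho=U(x)+\varepsilon.$$

By rotational symmetry, the inequality holds on all of $\Sigma$. The function $\frac1n\log|\mu|-U$ is upper semicontinuous on $\C$, subharmonic on $\C\setminus\Sigma$, and tends to $0$ at infinity. The maximum principle extends the inequality to $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality holds because, for $b\in[0,a]$,
$$|\zeta^k-b^k|=\prod_\xi|\zeta-\xi b|\ge\dist(\zeta,\Sigma)^k.$$

For the second, let $y(w)=\frac{a^k}4(w+2+w^{-1})$. This map sends the unit circle onto $[0,a^k]$, and it sends $\{|w|>1\}$ conformally onto $\C\setminus[0,a^k]$. It satisfies
\begin{equation}\label{eq:jouk}
y(w)-y(w')=\frac{a^k}4(w-w')\Big(1-\frac1{ww'}\Big).
\end{equation}
Choose $w_j$ with $|w_j|\ge1$ and $y(w_j)=\zeta_j^k$. Both $|\mu(x)|$ and $U(x)$ depend only on $x^k$, so we may regard them as functions of $w$ through $x^k=y(w)$. We average them over the circle $|w|=1$.

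We have $|\mu(x)|^k=\prod_\xi|\mu(\xi x)|=\prod_j|y(w)-y(w_j)|$. By \eqref{eq:jouk} and Jensen's formula, the average of $\frac1n\log|\mu|$ is
$$\frac1k\log\frac{a^k}4+\frac1{kn}\sum_j\log|w_j|.$$
By Lemma~\ref{lem:U}(1), the function $U-\frac1k\log|w|$ is harmonic for $|w|>1$ and continuous for $|w|\ge1$, and it tends to $\frac1k\log\frac{a^k}4$ at infinity. Hence the average of $U$ is $\frac1k\log\frac{a^k}4$. Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:green}
\frac1n\sum_j\log|w_j|\le k\varepsilon.
\end{equation}

Since $|\zeta_j|<a$, we have $|w_j+1|^2\le4|w_j|$. Thus $|w_j|<6$, and consequently $|w_j|-1\le3\log|w_j|$. Applying \eqref{eq:jouk} to $w_j$ and $w_j/|w_j|$ shows that
$$\dist\big(\zeta_j^k,[0,a^k]\big)\le\frac{a^k}2(|w_j|-1)\le\frac32a^k\log|w_j|.$$
As $a^k<ek$, it follows from \eqref{eq:green} that $\frac1n\sum_j\dist(\zeta_j^k,[0,a^k])\le5k^2\varepsilon$. We may take $C_k=10k^2\,86^k$.
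\end{proof}

\subsection{The limit law and the matching numbers}

In this subsection we consider a sequence of weighted $k$-graphs and omit its index when no confusion can arise.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
All the measures are supported in the disc $|x|\le a$, and $F_1=1$, $F_2=k$. Hence (1) implies (2). By Lemma~\ref{lem:basic}(3), (2) implies (3).

Assume (3), so that $\varepsilon\to0$. Let $\nu$ be any subsequential weak limit of the zero distributions. It is invariant under rotation by $2\pi/k$, and it is supported on $\Sigma$ by Theorem~\ref{thm:main}. Put $u(x)=\int\log|x-\zeta|\,d\nu(\zeta)$.

For $|x|>a$, the value $u(x)$ is the limit of $\frac1n\log|\mu(x)|$ along the subsequence. Thus $u(x)\le U(x)$ for $|x|>a$ by Theorem~\ref{thm:upper}. The difference $u-U$ is harmonic on the connected set $(\C\cup\{\infty\})\setminus\Sigma$ and vanishes at $\infty$. It therefore has a local maximum at $\infty$, which forces
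\begin{equation}\label{eq:potential}
\int\log|x-\zeta|\,d\nu(\zeta)=U(x)\qquad\text{for all }x\notin\Sigma.
\end{equation}
Differentiating and using Lemma~\ref{lem:U}(2), we find that $\int\zeta^{kj}d\nu=F_j$ for all $j$. Under $\nu$, the variable $\zeta^k$ lies in the real interval $[0,a^k]$, where moments do determine a measure. So $\zeta^k$ has the Fuss--Catalan law, and $\nu=\pi_k$ by rotational invariance. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We must show that $\frac1n\log p_r\to h(\alpha)$ when $kr/n\to\alpha$. Note that $n\to\infty$ by Lemma~\ref{lem:basic}(4). For real $\tau$ put $x_\tau=e^{\tau+i\pi/k}$ and
$$\Lambda_n(\tau)=\frac1n\log|\mu(x_\tau)|=\frac1n\log\sum_jp_je^{\tau(n-kj)},\qquad\Lambda(\tau)=U(x_\tau).$$

We first show that $\Lambda_n(\tau)\to\Lambda(\tau)$. The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $D$ be a closed disc disjoint from $\Sigma$, with centre $x_\tau$ and radius $\gamma e^\tau$. The area average of $\log|x-\zeta|$ over $x\in D$ is continuous in $\zeta$. By Theorem~\ref{thm:law}, \eqref{eq:potential} and the harmonicity of $U$, the average of $\frac1n\log|\mu|$ over $D$ tends to $U(x_\tau)$. On the other hand, the triangle inequality gives $|\mu(x)|\le(1+\gamma)^n|\mu(x_\tau)|$ for $x\in D$. Letting $\gamma\to0$ proves the lower bound.

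Now let $e^\tau=(1-\alpha)\alpha^{-1/k}$. Parts (2) and (4) of Lemma~\ref{lem:U} give
$$\Lambda'(\tau)=1-\alpha,\qquad\Lambda(\tau)-(1-\alpha)\tau=h(\alpha).$$
Since $p_re^{\tau(n-kr)}\le e^{n\Lambda_n(\tau)}$, we obtain $\limsup\frac1n\log p_r\le h(\alpha)$.

Choose $j$ at random with probability proportional to $p_je^{\tau(n-kj)}$. As $\Lambda_n\to\Lambda$ pointwise and $\Lambda$ is differentiable, the Chernoff bound shows that $kj/n\to\alpha$ in probability. There are at most $n+1$ possible values of $j$. Hence there is a sequence $j$ with $kj/n\to\alpha$ and $\frac1n\log p_j\to h(\alpha)$.

Apply this with some $\alpha'\in(\alpha,1)$ in place of $\alpha$, so that eventually $j>r$. For every $\ell$ we have $(\ell+1)p_{\ell+1}\le p_1p_\ell\le\frac nkp_\ell$, and so $p_r\ge p_j(kr/n)^{j-r}$. Therefore
$$\liminf\frac1n\log p_r\ge h(\alpha')+\frac{\alpha'-\alpha}k\log\alpha.$$
Letting $\alpha'\to\alpha$ completes the proof.
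\end{proof}

\subsection{Exceptional zeros}

We combine a construction of Lee \cite{Lee1} with a normal family argument of the kind used by Peters and Regts \cite{PR}. Two known facts are needed. Let $k$ and $d$ be as in Theorem~\ref{thm:exceptional}, and put
$$\lambda_c=\frac{(k-1)^{k-1}}{(d-1)(k-2)^k},\qquad f_\lambda(t)=\frac1{1+(d-1)\lambda t^{k-1}}.$$
\begin{itemize}
\item There is a linear $k$-graph $\F_0$ in which one vertex, the root $o$, has degree $d-1$ and all other vertices have degree $d$ \cite[Lemma~2.1]{Lee1}.
\item If $0<\lambda<\lambda_c$, then every orbit of $f_\lambda$ in $[0,1]$ converges to the unique fixed point $\sigma(\lambda)\in(0,1)$. After the substitution $y=(d-1)\lambda t^{k-1}$, this is Kelly's uniqueness theorem for the hard-core recursion on the $(k-1)$-ary tree \cite{Kelly}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Obtain $\F_{\ell+1}$ from a new root and $d-1$ edges through it, each edge containing the roots of $k-1$ new copies of $\F_\ell$. Define $\h_\ell$ in the same way with $d$ edges instead of $d-1$. Then $\h_\ell$ is linear and $d$-regular.

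Write $Z(\F)=\sum_rp(\F,r)\lambda^r$ and $Q_\ell=Z(\F_\ell-o)/Z(\F_\ell)$. Expanding at the new root gives $Q_{\ell+1}=f_\lambda(Q_\ell)$ and
\begin{equation}\label{eq:close}
Z(\h_\ell)=Z(\F_\ell)^{(k-1)(d-1)}\Big(Z(\F_\ell)^{k-1}+d\lambda\,Z(\F_\ell-o)^{k-1}\Big).
\end{equation}
The nonzero zeros $\zeta$ of $\mu(\h_\ell,x)$ correspond to the zeros $\lambda$ of $Z(\h_\ell)$ through $\zeta^k=-1/\lambda$. It suffices to show that every open disc $D$ centred at $\lambda_c$, with $0\notin D$, contains a zero of some $Z(\h_\ell)$.

Suppose that $D$ contains none. Fix a holomorphic branch $g$ of $(-d\lambda)^{1/(k-1)}$ on $D$. By \eqref{eq:close}, the functions $gQ_\ell$ are holomorphic on $D$ and omit all $(k-1)$th roots of unity, of which there are at least two. By Montel's theorem they form a normal family. For real $\lambda<\lambda_c$ in $D$ we have $Q_\ell\to\sigma(\lambda)$, so $Q_\ell$ converges throughout $D$ by Vitali's theorem. The fixed point $\sigma(\lambda)$ is real analytic for $\lambda>0$. Hence $Q_\ell\to\sigma(\lambda)$ also for real $\lambda>\lambda_c$ in $D$.

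For such $\lambda$ we have $|f_\lambda'(\sigma)|=(k-1)(1-\sigma)>1$. An orbit that converges to a repelling fixed point is eventually constant, and $f_\lambda$ is injective on $[0,1]$. Thus $Q_0=\sigma$ on an interval, and the rational function $Q_0$ satisfies
$$(d-1)\lambda=\frac{1-Q_0(\lambda)}{Q_0(\lambda)^k}$$
identically. The left-hand side has degree $1$ and the right-hand side has degree $k\deg Q_0$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Because the proofs allow weights, they apply to any $k$-graph carrying a fractional perfect matching with small weighted codegrees, provided that this fractional matching is used to weight the polynomial.

Without such a normalization, irregularity can move many zeros off the rays $\{x:x^k\ge0\}$. Let $\h$ be a $d$-regular linear $k$-graph with $k\ge3$, and attach $d$ pendant edges to each vertex. The resulting linear $k$-graph has matching polynomial
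$$x^{(k-1)dn}\,\mu(\h,\,x-dx^{1-k}).$$
After division by $d^{1/k}$, its nonzero zeros are the roots of the trinomials $x^k-\zeta_jx^{k-1}-1$. If $\zeta_j>0$, then any root on the rays must be real, and by Descartes' rule at most two roots are real. By Theorem~\ref{thm:law} and rotational symmetry, a positive proportion of the nonzero zeros stay away from the rays as $d\to\infty$. It would be interesting to describe the limit distributions that arise from irregular $k$-graphs.

We do not expect the exponent $1/(2k-2)$ in Theorem~\ref{thm:main} to be optimal. It comes only from Lemma~\ref{lem:noise}, and any improvement of that lemma carries over directly.

Two further questions are left open. The $k$-graphs in Theorem~\ref{thm:exceptional} are very large compared with their degree. Do \emph{all} the scaled zeros approach $\Sigma$ for Latin squares and Steiner triple systems? Are the matching numbers of these designs log-concave in the exact sense, and not only on the exponential scale?

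\end{document}
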